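\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\Can}{\mathcal C}
\newcommand{\cont}{\mathfrak c}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\conc}{{}^\frown}
\newcommand{\rest}{{\restriction}}
\renewcommand{\labelenumi}{(\Alph{enumi})}

\begin{document}

\title[The monadic theory of the real order]{True second-order arithmetic and
the monadic theory of the real order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{monadic order, second-order arithmetic, Cohen forcing}

\begin{abstract}
We prove in ZFC that true second-order arithmetic is recursive in the monadic
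theory of the real order. The earlier unconditional reductions gave
first-order arithmetic, or higher-order arithmetic as evaluated after adding a
Cohen real. It follows that no one procedure recovers the monadic theory from
the theory of the Cohen extension in all models of ZFC. Shelah's conjecture
that the exact degree is that of third-order arithmetic remains open.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

A monadic sentence may quantify over points and over arbitrary sets of points.
Let $T_\R$ be the set of monadic sentences true in $(\R,<)$. Our subject is the
degree of unsolvability of $T_\R$. For comparison, let $T_n$ be true $n$-th
order arithmetic, and let $T_n^{\rm Coh}$ be the set of sentences of $n$-th
order arithmetic which hold after adding one Cohen real. Up to recursive
equivalence, $T_2$ and $T_3$ are the pure second-order theories of $\aleph_0$
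and of $2^{\aleph_0}$. We write $\le$ for ``is recursive in''. Clearly
$T_\R\le T_3$.

\medskip
\centerline{Contents}
\begin{enumerate}
\item[(0)] Introduction
\item[(1)] A Ramsey theorem for perfect sets
\item[(2)] Coding by perfect sets
\item[(3)] A monadically definable $\sigma$-ideal
\item[(4)] The natural numbers
\item[(5)] Reduction of true second-order arithmetic
\end{enumerate}
\medskip

The known lower bounds are as follows. Shelah \cite[\S7]{Sh75} proved
$T_1\le T_\R$ from CH or Martin's axiom, and conjectured that $T_3\le T_\R$
(Conjecture 7D there). Gurevich \cite{Gu79}, assuming CH, interpreted the
theory of the continuum with quantification over constructible predicates; this
gives the conjecture if $V=L$. Gurevich and Shelah \cite{GS82} proved
$T_1\le T_\R$ in ZFC. In \cite{GS84} they showed that the method describes a
Cohen extension of the universe, and obtained $T_2^{\rm Coh}\le T_\R$ in ZFC
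and $T_3^{\rm Coh}\le T_\R$ from CH. Shelah \cite{Sh88} then proved
$T_3^{\rm Coh}\le T_\R$ in ZFC. As far as we know this is the best
unconditional bound to date; see the account in \cite[\S1]{Ma24}. Shelah asked
\cite[Question 2.1]{Sh00} whether it is exact: can $T_\R$ be interpreted in
$T_3^{\rm Coh}$, or is it at least recursive in it?

Two results limit the possible methods. Arithmetic has no interpretation in
$T_\R$ in the ordinary sense \cite{GS89}. And the theory becomes decidable when
the set variables range over Borel sets (Manthe \cite{Ma24}).

Beyond first-order arithmetic, then, the unconditional reductions describe the
Cohen extension. We give one that describes the universe itself.

\begin{theorem}\label{main}
There is a recursive function $G$, from sentences of second-order arithmetic to
monadic sentences of order, such that for every $\varphi$, ZFC proves
\[
\varphi\iff(\R,<)\models G(\varphi).
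\]
The same holds for the Cantor space with its closure operation, and for the
tree $2^{\le\omega}$ ordered by extension.
\end{theorem}

\begin{conclusion}\label{degree}
$T_2\oplus T_3^{\rm Coh}\le T_\R\le T_3$, and $T_\R$ is not definable in
second-order arithmetic.
\end{conclusion}

Cohen forcing can change $T_2$, but it does not change $T_3^{\rm Coh}$. So
Theorem \ref{main} does not follow from \cite{Sh88} by a uniform translation,
and it excludes a uniform positive answer to either part of Shelah's question.

\begin{conclusion}\label{cohen}
Suppose ZFC is consistent.
\begin{enumerate}
\item There is a monadic sentence $\psi$ such that for no sentence $\chi$ of
set theory does ZFC prove that $(\R,<)\models\psi$ if and only if Cohen forcing
forces $\chi$.
\item No oracle machine, provably in ZFC, computes $T_\R$ from
$T_3^{\rm Coh}$.
\end{enumerate}
\end{conclusion}

We fall short of Conjecture 7D, which we neither prove nor refute. Remark
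\ref{stop} shows where the proof stops. We also leave open whether
$T_\R\le T_3^{\rm Coh}$ always holds by a machine that depends on the model.

The idea is to interpret a reduced power of second-order arithmetic. In the
earlier work a subset of $\omega$ is represented by a Cohen name, which is in
effect a function from the space to $\mathcal P(\omega)$ that is continuous on
a comeager set. Such functions are not closed under the choice of witnesses at
each point. We represent \emph{arbitrary} functions, modulo a $\sigma$-ideal,
and \L o\'s's argument then gives the true theory. Two things are needed for
this. One is a definable $\sigma$-ideal containing the nowhere dense sets.
(Gurevich \cite{Gu77} defined ``meager'' under CH; we use a larger ideal.) The
other is that every function can be coded on some part of every set outside the
ideal.

Several ingredients come from earlier work. Coding by a set $Q$ that meets
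every unwanted perfect set is from \cite[\S7]{Sh75}. The idea of avoiding CH by
controlling where perfect sets split is from \cite{GS82,Sh88}. Section 4 is a
version of the Boolean-valued arithmetic of \cite{GS82,GS84}. The ideal of
Section 3 is a variant of the Marczewski-type ideal of Miller's rational
perfect sets \cite{Mi84}, and its additivity uses the usual fusion argument.
The proof of Theorem \ref{main} is self-contained.

\section{A Ramsey theorem for perfect sets}

\begin{notation}
We work in $\Can=2^\omega$, and $\cont=2^{\aleph_0}$. The length of a finite
sequence $u$ is $\ell(u)$. For binary $u$, the cylinder $[u]$ is the set of
points extending $u$. The letters $U,O$ denote nonempty open sets. A set $A$ is
\emph{dense in} $X$ if $X\subseteq\overline{A\cap X}$, and \emph{dense} if it
is dense in $\Can$. A set is \emph{crowded} if it is nonempty and has no
isolated points, and \emph{perfect} if it is crowded and closed. A
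\emph{portion} of $K$ is a nonempty set $K\cap[u]$.

A \emph{fork} of $A$ is a sequence $v$ such that $A$ meets both $[v\conc0]$ and
$[v\conc1]$. Let $\Delta(A)$ be the set of lengths of the forks of $A$. Then
$\Delta(\overline A)=\Delta(A)$. A set with finitely many forks is finite, and
a set with no fork has at most one point.
\end{notation}

The \emph{side cylinder} of a point $b$ at \emph{level} $n$ is the set of
points that first differ from $b$ at $n$. If $A$ is crowded and $b\in A$, then
infinitely many side cylinders of $b$ meet $A$, each in a crowded set.

\begin{definition}
A \emph{cascade} consists of cylinders $U_t$ and points $b_t\in U_t$, for
$t\in\omega^{<\omega}$, such that for each $t$ the $U_{t\conc i}$ $(i<\omega)$
are distinct side cylinders of $b_t$ included in $U_t$.
\end{definition}

Let $B$ be the set of points of a cascade. The cylinders $U_{t\conc i}$ are
pairwise disjoint and converge to $b_t$. Hence:
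\begin{itemize}
\item $B$ is crowded, and $\Delta(B)$ is the set of levels of the side
cylinders used;
\item each point of $\overline B\setminus B$ is $\lim_n b_{g\rest n}$ for a
unique $g\in\omega^\omega$;
\item for $j<k$, the points $b_t$ with $\ell(t)\equiv j\pmod k$ are dense in
$\overline B$.
\end{itemize}

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item If $B_1,\dots,B_k$ are dense in $U$ and $L\subseteq\omega$ is infinite,
there is a perfect $P\subseteq U$, with $\Delta(P)\subseteq L$, in which every
$B_j$ is dense.
\item If $B_1,\dots,B_k$ are dense in a perfect set $P$ and $|S\cap P|<\cont$,
there is a perfect $P'\subseteq P$ in which every $B_j$ is dense, with
$P'\cap S\subseteq\bigcup_jB_j$.
\item Every crowded set has a crowded subset $B$ such that all members of
$\Delta(B)$ have the same parity.
\end{enumerate}
\end{lemma}

The next theorem takes the place of the hypothesis that fewer than $\cont$
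meager sets cannot cover a perfect set.

\begin{theorem}\label{ramsey}
For every infinite $L\subseteq\omega$ there are infinite sets $L_r\subseteq L$
$(r\in2^\omega)$ with the following property. Let $K$ be perfect and
$R\subseteq2^\omega$. For $r\in R$ let $P_r$ be a closed set with
$\Delta(P_r)\subseteq L_r$ which includes no portion of $K$. Then some perfect
$K'\subseteq K$ meets every $P_r$ in a countable set.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{basic}]
(A) Build a cascade inside $U$, using only levels from $L$, with $b_t\in B_j$
when $\ell(t)\equiv j\pmod k$. Let $P$ be the closure of its set of points.

(B) Build a cascade of points of $P$, with $b_t\in B_j$ when
$\ell(t)\equiv j\pmod k$, and let $B$ be its set of points. For
$\eta\in2^\omega$ keep only those $t$ with $t(n)\equiv\eta(n)\pmod2$ for all
$n<\ell(t)$. This is again a cascade. The closure $P^\eta$ of its points is
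perfect, and every $B_j$ is dense in it. The $\cont$ sets $P^\eta\setminus B$
are pairwise disjoint, so one of them misses $S$.

(C) Let $A$ be crowded. For each $a\in A$ choose a parity $\epsilon(a)$ such
that infinitely many side cylinders of $a$ with level of that parity meet $A$.
For some $\epsilon$, the points with $\epsilon(a)=\epsilon$ are dense in some
portion of $A$. Build a cascade of such points in that portion, using only
levels of parity $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ramsey}]
Fix a finite-to-one map $c:\omega\to2^{<\omega}$ which maps $L$ onto
$2^{<\omega}$, and put $L_r=\{n\in L:c(n)\subseteq r\}$. The \emph{color} of a
fork $v$ is $c(\ell(v))$.

Call $(H,s)$ \emph{good} if $H$ is a portion of $K$, $s\in2^{<\omega}$, and
every portion of $H$ has a fork whose color extends $s$. We say that $(H',s')$
\emph{extends} $(H,s)$ if $H'\subseteq H$ and $s'\supseteq s$. The pair
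$(K,\langle\rangle)$ is good, and a good pair stays good when $H$ shrinks.

Every good $(H,s)$ has a good extension $(H',s\conc i)$ for some $i<2$.
Otherwise we could shrink $H$ twice, so that it has no fork with color
extending $s\conc0$ or $s\conc1$. As $c^{-1}(s)$ is finite, after shrinking
once more it would have no fork of color $s$ either. This contradicts goodness.

In each of the two cases below we choose portions $K_t$ of $K$ and forks $v_t$
of $K_t$, for $t\in2^{<\omega}$, with
$K_{t\conc i}\subseteq K_t\cap[v_t\conc i]$. Then
$K'=\bigcap_n\bigcup_{\ell(t)=n}K_t$ is perfect, and its forks are exactly the
$v_t$.

\smallskip
\emph{Case I: every good pair has two good extensions with incomparable
strings.} We choose the $K_t$ together with strings $s_t$, so that $(K_t,s_t)$
is good. Given this pair, let $v_t$ be a fork of $K_t$ with color extending
$s_t$. For $i<2$ let $(K_{t\conc i},s_{t\conc i})$ be a good extension of
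$(K_t\cap[v_t\conc i],s_t)$, with $s_{t\conc0}$ and $s_{t\conc1}$ incomparable.
This is possible. Indeed, each side offers two incomparable strings, and at
most one string offered by the second side can be comparable with both strings
offered by the first.

If $v_t$ is a fork of $K'\cap P_r$, then $s_t\subseteq c(\ell(v_t))\subseteq r$.
So these $t$ form a chain, and all forks of $K'\cap P_r$ are initial segments
of a single point $x$. Each side cylinder of $x$ contains at most one point of
$K'\cap P_r$, and so this set is countable.

\smallskip
\emph{Case II: there is a good $(H,s)$ such that the strings of any two of its
good extensions are comparable.} Inside every portion of $H$ there are good
extensions with arbitrarily long strings. So all these strings are initial
segments of one $r^*\in2^\omega$, and $(H,r^*\rest n)$ is good for every $n$.
If $r^*\in R$, shrink $H$ so that it misses $P_{r^*}$. Start with
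$K_{\langle\rangle}=H$, and choose $v_t$ with color extending
$r^*\rest\ell(t)$. If $r\ne r^*$, only finitely many $v_t$ have a color that is
an initial segment of $r$. So $K'\cap P_r$ is finite.
\end{proof}

\section{Coding by perfect sets}

From now on ``monadic'' refers to $\Can$ with its closure operation. The
notions dense, nowhere dense, crowded and perfect are monadic.

\begin{definition}
The tuple $\bar A=(A_1,\dots,A_k)$ is \emph{$Q$-linked on $U$} if the following
holds. Whenever $O\subseteq U$ and the sets $B_j\subseteq A_j$ are all dense in
$O$, there is a perfect $P\subseteq O$, disjoint from $Q$, in which every $B_j$
is dense. When $U=\Can$ we say just \emph{$Q$-linked}.
\end{definition}

For each $k$ this is a monadic formula. It holds vacuously if some $A_j$ misses
$U$.

\begin{lemma}\label{local}\leavevmode
\begin{enumerate}
\item Being $Q$-linked on $U$ is preserved by shrinking $U$ or the $A_j$.
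\item If every $(A_j\mathbin\triangle A'_j)\cap U$ is nowhere dense, then
$\bar A$ is $Q$-linked on $U$ if and only if $\bar A'$ is.
\item If $\bar A$ is $Q$-linked on each member of a family of open sets whose
union is dense in $U$, then it is $Q$-linked on $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(A) is clear. For (B), shrink the given $O$ so that it misses the differences.
For (C), shrink it into a member of the family.
\end{proof}

So there is a largest open set $\Lk_Q(\bar A)$, possibly empty, on which
$\bar A$ is $Q$-linked, and it is regular open.

\begin{definition}
A set $S$ is \emph{thin} if it has no perfect subset, and there is an infinite
$L\subseteq\omega$ such that $|S\cap K|<\cont$ for every closed $K$ with
$\Delta(K)\subseteq L$.
\end{definition}

Countable sets are thin. So are subsets of thin sets, and unions of a thin set
with a countable set. If $S$ is thin and $K$ is perfect, then
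$|K\setminus S|=\cont$, because $K$ includes $\cont$ disjoint perfect sets. We
shall not need to express thinness monadically.

\begin{theorem}\label{code}
Let $S$ be thin and let $\mathcal F$ be a countable family of subsets of $S$.
There is a set $Q$ such that for all $k\ge1$ and $A_1,\dots,A_k\subseteq S$:
\begin{enumerate}
\item if some $C\in\mathcal F$ includes all the $A_j$, then $\bar A$ is
$Q$-linked;
\item if all the $A_j$ are dense in $U$, and for every $C\in\mathcal F$ some
$A_j\cap C\cap U$ is nowhere dense, then $\bar A$ is not $Q$-linked on $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $L$ witness that $S$ is thin, and take the $L_r$ from Theorem \ref{ramsey}.
A \emph{task} is a tuple $(C,O,B_1,\dots,B_k)$, where $C\in\mathcal F$ and the
$B_j$ are countable subsets of $C$, dense in $O$. List the tasks in a sequence
of length at most $\cont$. List the perfect sets as $K_\alpha$, and choose
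distinct $r_\alpha\in2^\omega$, for $\alpha<\cont$. At stage $\alpha$ we take
two steps.

First, if some portion of $K_\alpha$ is included in an earlier $P_\beta$, we
choose no point. Otherwise Theorem \ref{ramsey} gives a perfect
$K'\subseteq K_\alpha$ meeting every earlier $P_\beta$ in a countable set. As
$|K'\setminus S|=\cont$, we can choose
\[
q_\alpha\in K'\setminus\Bigl(S\cup\bigcup_{\beta<\alpha}P_\beta\Bigr).
\]

Second, suppose there is an $\alpha$-th task $(C,O,B_1,\dots,B_k)$. Lemma
\ref{basic}(A) gives a perfect $P\subseteq O$, with
$\Delta(P)\subseteq L_{r_\alpha}$, in which every $B_j$ is dense. The set
$S'=S\cup\{q_\beta:\beta\le\alpha\}$ meets $P$ in fewer than $\cont$ points. So
Lemma \ref{basic}(B) gives a perfect $P_\alpha\subseteq P$ in which every $B_j$
is dense, with $P_\alpha\cap S'\subseteq C$. In particular $P_\alpha$ contains
no $q_\beta$ with $\beta\le\alpha$, since these points are outside $S$.

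Let $Q$ be the set of all the $q_\alpha$. Then every $P_\alpha$ misses $Q$, and
every perfect set that misses $Q$ has a portion included in some $P_\beta$.

Part (A) follows, because a set dense in $O$ has a countable subset dense in
$O$. For (B), choose for each $C\in\mathcal F$ an index $j(C)$ with
$A_{j(C)}\cap C\cap U$ nowhere dense. There are sets $B_j\subseteq A_j\cap U$,
dense in $U$, such that $B_{j(C)}\cap C$ is finite for every $C$. To get $B_j$,
pick its $n$-th point in the $n$-th cylinder included in $U$, avoiding the
first $n$ of the sets $C$ with $j(C)=j$.

Suppose that every $B_j$ is dense in a perfect set $P$ disjoint from $Q$. Some
portion of $P$ is included in some $P_\beta$. Let $C$ be the first entry of the
$\beta$-th task. Then $B_{j(C)}\cap P_\beta$ is infinite, and it is included in
$S\cap P_\beta\subseteq C$. This is a contradiction.
\end{proof}

\section{A monadically definable $\sigma$-ideal}

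\begin{definition}
A crowded set $A$ is \emph{$Y$-heavy} if $\overline B\cap Y\not\subseteq A$ for
every crowded $B\subseteq A$. A set $Y$ is \emph{negligible} if every dense set
has a dense subset which includes no $Y$-heavy set. Otherwise $Y$ is
\emph{positive}.
\end{definition}

These notions are monadic. A crowded subset of a $Y$-heavy set is $Y$-heavy.

\begin{theorem}\label{ideal}
The negligible sets form a $\sigma$-ideal which contains all meager sets and
does not contain $\Can$.
\end{theorem}

\begin{theorem}\label{thin}
Every positive set has a thin positive subset.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{ideal}]
Clearly a subset of a negligible set is negligible. Every countable crowded set
is $\Can$-heavy, so $\Can$ is positive.

Let $Y$ be nowhere dense and $E$ dense. Then $E\setminus\overline Y$ is dense,
and each of its crowded subsets has a portion whose closure misses $Y$. So $Y$
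is negligible.

It remains to treat $Y=\bigcup_nY_n$ with every $Y_n$ negligible. Given a dense
$E$, choose dense sets $E\supseteq E_0\supseteq E_1\supseteq\cdots$ such that
$E_n$ includes no $Y_n$-heavy set. Picking a point of $E_n$ in the $n$-th
cylinder, we get a dense $E'\subseteq E$ with every $E'\setminus E_n$ finite.
We show that no crowded $A\subseteq E'$ is $Y$-heavy.

If $A'\subseteq A$ is crowded, then $A'\cap E_n$ is crowded and not
$Y_n$-heavy. So $A'$ has a crowded subset $A''$ with
$\overline{A''}\cap Y_n\subseteq A$. Using this at each step, build a cascade
together with crowded sets $A_t\subseteq A$ such that
\[
b_t\in A_t\subseteq U_t,\qquad A_{t\conc i}\subseteq A_t,\qquad
\overline{A_t}\cap Y_{\ell(t)}\subseteq A.
\]
Let $B\subseteq A$ be its set of points. A point of $\overline B\setminus B$ is
$\lim_nb_{g\rest n}$ for some $g$, so it belongs to every
$\overline{A_{g\rest n}}$. If it is in some $Y_n$, it is therefore in $A$. Thus
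$\overline B\cap Y\subseteq A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thin}]
Let $Y$ be positive. Fix a dense $E$ all of whose dense subsets include
$Y$-heavy sets. We may take $E$ countable.

If $A$ is $Y$-heavy, then $|\overline A\cap Y|=\cont$. Otherwise Lemma
\ref{basic}(B) gives a perfect $P'\subseteq\overline A$ in which $A$ is dense,
with $P'\cap Y\subseteq A$, and then $B=A\cap P'$ contradicts heaviness.

Next, after shrinking $E$, we can choose $L'$ to be the set of even numbers or
the set of odd numbers so that
\begin{itemize}
\item[$(*)$] every dense subset of $E$ includes a $Y$-heavy set $A$ with
$\Delta(A)\subseteq L'$.
\end{itemize}
For if $(*)$ fails for the even numbers, replace $E$ by a dense subset
witnessing the failure. By Lemma \ref{basic}(C), $(*)$ then holds for the odd
numbers. Put $L=\omega\setminus L'$.

Make three lists of length $\cont$, allowing repetitions:
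\begin{itemize}
\item the $Y$-heavy sets $A_\alpha\subseteq E$ with
$\Delta(A_\alpha)\subseteq L'$;
\item the closed sets $K_\alpha$ with $\Delta(K_\alpha)\subseteq L$;
\item the perfect sets $P_\alpha$.
\end{itemize}
Each $\overline{A_\alpha}\cap K_\beta$ has no fork, so it has at most one
point. Hence we can choose by induction
\[
z_\alpha\in(\overline{A_\alpha}\cap Y)\setminus
\Bigl(E\cup\bigcup_{\beta<\alpha}(K_\beta\cup\{w_\beta\})\Bigr),\qquad
w_\alpha\in P_\alpha\setminus\{z_\beta:\beta\le\alpha\}.
\]
Let $Z=\{z_\alpha:\alpha<\cont\}$. It contains no $w_\alpha$, and
$Z\cap K_\beta\subseteq\{z_\alpha:\alpha\le\beta\}$. So $Z$ is thin. Every
crowded subset of an $A_\alpha$ is some $A_\gamma$, and so has the point
$z_\gamma\in Z\setminus E$ in its closure. Thus every $A_\alpha$ is $Z$-heavy,
and $Z$ is positive by $(*)$.
\end{proof}

\section{The natural numbers}

\begin{definition}
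Fix sets $D,Q_0,Q_+,Q_\times,M_1,M_2,M_3$. A \emph{number} is a dense set
$A\subseteq D$ such that:
\begin{enumerate}
\item $(A,A)$ is $Q_0$-linked;
\item if $B\subseteq D\setminus A$ is dense in $U$, then $(A,B)$ is not
$Q_0$-linked on $U$.
\end{enumerate}
For numbers, let $\|A=A'\|$ be the largest open set whose intersection with
$A\mathbin\triangle A'$ is nowhere dense, and let
\begin{align*}
\|A_1+A_2=A_3\|&=\Lk_{Q_+}(A_1\cap M_1,A_2\cap M_2,A_3\cap M_3),\\
\|A_1\times A_2=A_3\|&=\Lk_{Q_\times}(A_1\cap M_1,A_2\cap M_2,A_3\cap M_3).
\end{align*}
For any sets $M,Q$ we also define a one-place predicate $p=p_{M,Q}$ by
\[
\|p(A)\|=\operatorname{int}\overline{A\cap M}\ \cap\ \Lk_Q(A\cap M).
\]
\end{definition}

All these values are regular open, and by Lemma \ref{local}(B) the predicates
respect equality. So the numbers form a Boolean-valued structure over the
complete algebra of regular open sets. For each first-order formula $\theta$,
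the value $\|\theta(\bar A)\|$ is monadically definable. This is because the
supremum of a family is the interior of the closure of its union.

By Lemma \ref{local}, a subset of $D$ that differs from a number by a nowhere
dense set is a number. So is $\bigcup_i(A_i\cap U_i)$, whenever the $A_i$ are
numbers and the $U_i$ are disjoint with dense union. Hence, if there are
numbers at all, the value of an existential formula is attained by some number.

Let $\theta_0$ be the first-order sentence saying that $+$ and $\times$ are the
graphs of the operations of the nonnegative part of a discretely ordered ring.
In a model of $\theta_0$ the numerals are definable, and they form a copy of
$(\omega,+,\times)$.

\begin{definition}\label{frame}
The tuple $(D,Q_0,Q_+,Q_\times,M_1,M_2,M_3)$ is a \emph{frame} if:
\begin{enumerate}
\item numbers exist, and whenever two numbers $A,A'$ have $A\cap A'$ dense in
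$U$, we have $U\subseteq\|A=A'\|$;
\item $\|\theta_0\|=\Can$;
\item for all $M,Q$, the induction axiom for $p_{M,Q}$ has value $\Can$.
\end{enumerate}
\end{definition}

This is a single monadic formula.

\begin{theorem}\label{numbers}\leavevmode
\begin{enumerate}
\item There is a frame.
\item In every frame there are pairwise disjoint numbers $N_n$ $(n<\omega)$
with these two properties. An atomic formula about them has value $\Can$ if it
is true of their indices, and value $\emptyset$ otherwise. For every number
$A$, the disjoint open sets $\|A=N_n\|$ have dense union.
\end{enumerate}
\end{theorem}

\begin{proof}
(A) Choose pairwise disjoint countable dense sets $D_{n,j}$, for $n<\omega$ and
$j=1,2,3$. Put $D_n=\bigcup_jD_{n,j}$, $M_j=\bigcup_nD_{n,j}$ and
$D=\bigcup_nD_n$. Obtain $Q_0,Q_+,Q_\times$ from Theorem \ref{code}, with $S=D$
and the respective families
\begin{gather*}
\{D_n:n<\omega\},\qquad\{D_{a,1}\cup D_{b,2}\cup D_{c,3}:a+b=c\},\\
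\{D_{a,1}\cup D_{b,2}\cup D_{c,3}:ab=c\}.
\end{gather*}
By that theorem every $D_n$ is a number, and atomic formulas about the $D_n$
have their true values.

Let $A$ be any number and $U$ any open set. By \ref{code}(B), some $A\cap D_n$
is dense in some $O\subseteq U$. The set $A\setminus D_n$ is dense in no
$O'\subseteq O$, for otherwise the linked pair $(A\cap D_n,A\setminus D_n)$
would contradict \ref{code}(B). Hence $(A,D_n\setminus A)$ is $Q_0$-linked on
$O$, by \ref{code}(A) and \ref{local}(B). By clause (B) in the definition of a
number, $(D_n\setminus A)\cap O$ is nowhere dense. So $O\subseteq\|A=D_n\|$.

Thus the sets $\|A=D_n\|$ have dense union, and the structure is a Boolean
power of $(\omega,+,\times)$. This gives \ref{frame}(A) and (B). It also gives
induction for every predicate that respects equality.

(B) Choose a number $N_n$ which is the numeral $n$ with value $\Can$. By
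\ref{frame}(B), atomic formulas about the $N_n$ have their true values. By
\ref{frame}(A), $N_m\cap N_n$ is nowhere dense for $m\ne n$. Replacing $N_n$ by
$N_n\setminus\bigcup_{m<n}N_m$, we may assume that the $N_n$ are disjoint.

Choose countable dense sets $F_n\subseteq N_n$, and put $M=\bigcup_nF_n$. Take
$Q$ from Theorem \ref{code} for $S=M$ and the family $\{F_n:n<\omega\}$. Let
$p=p_{M,Q}$. As $N_n\cap M=F_n$, we have $\|p(N_n)\|=\Can$.

Suppose $U\subseteq\|p(A)\|$ misses every $\|A=N_n\|$. Then $A\cap M$ is dense
in $U$, while every $A\cap F_n\cap U$ is nowhere dense by \ref{frame}(A). By
\ref{code}(B), $A\cap M$ is not $Q$-linked on $U$, a contradiction. Therefore
\[
\|p(A)\|=\bigvee_n\|A=N_n\|\qquad\text{for every number }A.
\]
So, with value $\Can$, $p$ holds of zero and is closed under successor. By
\ref{frame}(C), $\|p(A)\|=\Can$ for every $A$.
\end{proof}

\begin{notation}
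For a number $A$ define $\nu_A:\Can\to\omega$ as follows. Let $\nu_A(z)=n$ if
$z\in\|A=N_n\|$, and let $\nu_A(z)=0$ on the remaining nowhere dense set. In
particular $\nu_{N_n}$ is the constant $n$.
\end{notation}

\section{Reduction of true second-order arithmetic}

Fix any frame. Take numbers $N_n$ as in Theorem \ref{numbers}(B), and countable
dense sets $F_n\subseteq N_n$.

\begin{definition}
Let $q=(Z,M,Q)$ be a triple of sets and $A$ a number. A \emph{slice of $q$ at
$A$} is a set $X\subseteq Z$ such that for every $Y\subseteq Z$,
\[
(A\cap M,Y)\text{ is $Q$-linked}\iff Y\setminus X\text{ is nowhere dense}.
\]
We call $q$ a \emph{code}, with \emph{domain} $Z$, if it has a slice at every
number.
\end{definition}

These notions are monadic. For each code $q$, fix a slice $X_n$ at $N_n$ for
every $n$, and define $x_q:Z\to\mathcal P(\omega)$ by
$x_q(z)=\{n:z\in X_n\}$.

\begin{lemma}\label{functions}\leavevmode
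\begin{enumerate}
\item If $q$ is a code with domain $Z$, every slice of $q$ at $A$ differs from
$\{z\in Z:\nu_A(z)\in x_q(z)\}$ by a nowhere dense set.
\item Let $Y$ be positive and let $x:Y\to\mathcal P(\omega)$ be any function.
There is a code $q$ with positive domain $Z\subseteq Y$ such that $x_q=x$ on
$Z$ outside a meager set.
\end{enumerate}
\end{lemma}

\begin{proof}
(A) Let $X,X'$ be slices at $A,A'$, and let $W=\|A=A'\|$. The pair
$(A\cap M,X\cap W)$ is $Q$-linked. So $(A'\cap M,X\cap W)$ is $Q$-linked on
$W$, by Lemma \ref{local}(B). It is vacuously $Q$-linked outside
$\overline W$, hence it is $Q$-linked. Thus $(X\cap W)\setminus X'$ is nowhere
dense, and by symmetry so is $(X\mathbin\triangle X')\cap W$. Apply this with
$A'=N_n$ for every $n$, and recall that the open sets $\|A=N_n\|$ have dense
union.

(B) Put $M=\bigcup_nF_n$. By Theorems \ref{ideal} and \ref{thin} there is a
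thin positive $Z\subseteq Y\setminus M$. Let $Z_n=\{z\in Z:n\in x(z)\}$. Take
$Q$ from Theorem \ref{code} for the thin set $S=Z\cup M$ and the family
$\{F_n\cup Z_n:n<\omega\}$. For $Y'\subseteq Z$ and any $U$ we claim:
\begin{itemize}
\item[$(**)$] $(F_n,Y')$ is $Q$-linked on $U$ if and only if
$(Y'\setminus Z_n)\cap U$ is nowhere dense.
\end{itemize}
The ``if'' part follows from \ref{code}(A) and \ref{local}(B). For the
converse, suppose that $Y'\setminus Z_n$ is dense in some $O\subseteq U$. The
set $F_n$ misses $F_m\cup Z_m$ for all $m\ne n$, and $Y'\setminus Z_n$ misses
$F_n\cup Z_n$. By \ref{code}(B), the pair $(F_n,Y'\setminus Z_n)$ is not
$Q$-linked on $O$. This proves $(**)$.

Now let $A$ be a number. On $\|A=N_n\|$, the set $A\cap M$ differs from
$N_n\cap M=F_n$ by a nowhere dense set. So by $(**)$ and Lemma \ref{local},
$\{z\in Z:\nu_A(z)\in x(z)\}$ is a slice of $q=(Z,M,Q)$ at $A$. Hence $q$ is a
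code. Each $Z_n$ is a slice at $N_n$, so by (A) it differs from the chosen
slice by a nowhere dense set. Therefore $x_q=x$ outside a meager set.
\end{proof}

We write second-order arithmetic with the atomic formulas $a=b$, $a+b=c$,
$a\times b=c$ and $a\in x$, and with $\wedge$, $\neg$, $\forall$.

\begin{definition}
For each formula $\varphi(\bar a,\bar x)$ we define a relation
$Y\Vdash\varphi(\bar A,\bar q)$. Here the $A_i$ are numbers, the $q_j$ are
codes, and $Y$ is included in the domain of every $q_j$.
\begin{itemize}
\item[(1)] For atomic $\theta$ without set variables, $Y\Vdash\theta(\bar A)$
if $Y\setminus\|\theta(\bar A)\|$ is negligible.
\item[(2)] $Y\Vdash A\in q$ if $Y\setminus X$ is negligible for some slice $X$
of $q$ at $A$.
\item[(3)] $Y\Vdash\varphi\wedge\psi$ if $Y\Vdash\varphi$ and $Y\Vdash\psi$.
\item[(4)] $Y\Vdash\neg\varphi$ if there is no positive $Y'\subseteq Y$ with
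$Y'\Vdash\varphi$.
\item[(5)] $Y\Vdash\forall a\,\varphi(a)$ if $Y\Vdash\varphi(A)$ for every
number $A$.
\item[(6)] $Y\Vdash\forall x\,\varphi(x)$ if $Z\Vdash\varphi(q)$ for every code
$q$ whose domain $Z$ is included in $Y$.
\end{itemize}
\end{definition}

For each $\varphi$ this is a monadic formula in $Y,\bar A,\bar q$ and the
frame, and it can be found effectively from $\varphi$.

\begin{theorem}\label{los}
$Y\Vdash\varphi(\bar A,\bar q)$ if and only if
\[
(\omega,\mathcal P(\omega),+,\times,\in)\models
\varphi[\nu_{A_1}(z),\dots,x_{q_1}(z),\dots]
\]
for all $z\in Y$ outside a negligible set.
\end{theorem}

\begin{proof}
We use induction on $\varphi$, and Theorem \ref{ideal} throughout. ``Almost
everywhere'' means outside a negligible set.

Clause (1) is correct by Theorem \ref{numbers}(B), and clause (2) by Lemma
\ref{functions}(A). Clause (3) is clear. By the induction hypothesis, clause
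(4) says that the set of $z\in Y$ at which $\varphi$ holds is negligible, as
required.

If $\forall a\,\varphi$ holds almost everywhere on $Y$, then so does each
instance $\varphi[\nu_A(z)]$. Conversely, if $Y\Vdash\varphi(N_n)$ for every
$n$, then each $\varphi[n]$ fails only on a negligible subset of $Y$. The union
of these countably many sets is negligible. So clause (5) is correct.

If $\forall x\,\varphi$ holds almost everywhere on $Y$, then for every code $q$
with domain $Z\subseteq Y$, $\varphi[x_q(z)]$ holds almost everywhere on $Z$.
So $Y\Vdash\forall x\,\varphi$. Conversely, suppose that $\forall x\,\varphi$
fails at every point of a positive set $Y'\subseteq Y$. For each $z\in Y'$
choose a counterexample $x(z)\subseteq\omega$. Lemma \ref{functions}(B) gives a
code $q$ with positive domain $Z\subseteq Y'$ such that $\varphi[x_q(z)]$ fails
almost everywhere on $Z$. By the induction hypothesis $Z\nVdash\varphi(q)$, and
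so $Y\nVdash\forall x\,\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a sentence $\varphi$, let $G_0(\varphi)$ be the monadic sentence ``there is
a frame in which $\Can\Vdash\varphi$''. Frames exist and $\Can$ is positive. So
by Theorem \ref{los}, $G_0(\varphi)$ holds in $\Can$ if and only if $\varphi$
is true.

The topology of $\R$ is definable from the order. The nonempty, bounded,
closed, nowhere dense subsets of $\R$ without isolated points are all
homeomorphic to $\Can$. Let $G(\varphi)$ say that $G_0(\varphi)$ holds in some
such subspace.

In $2^{\le\omega}$, the points of $\Can$ are the maximal elements. Such a point
is in the closure of $X\subseteq\Can$ exactly when each of its proper initial
segments has an extension in $X$. So $G_0(\varphi)$ can be expressed there too.
\end{proof}

\begin{proof}[Proof of Conclusion \ref{degree}]
Theorem \ref{main} gives $T_2\le T_\R$, and $T_3^{\rm Coh}\le T_\R$ is the
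theorem of \cite{Sh88}. If $T_\R$ were definable in second-order arithmetic,
then so would be $T_2=G^{-1}(T_\R)$. This contradicts Tarski's theorem.
\end{proof}

\begin{proof}[Proof of Conclusion \ref{cohen}]
Let $\varphi$ be the sentence of second-order arithmetic saying that every real
is constructible, and let $\psi=G(\varphi)$. Take a countable model $W$ of
${\rm ZFC}+V=L$ and a Cohen extension $W[c]$. The real order satisfies $\psi$
in $W$, but not in $W[c]$.

Cohen forcing is weakly homogeneous, and adding two Cohen reals in succession
amounts to adding one. So Cohen forcing forces the same sentences over $W$ as
over $W[c]$. This proves (A). For the same reason the two models, which have
the same integers, have the same set $T_3^{\rm Coh}$. A machine with this
oracle gives the same answer about $\psi$ in both. This proves (B).
\end{proof}

\begin{remark}\label{stop}
A code determines each of its slices only up to a nowhere dense set. This does
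no harm here, because there are countably many $N_n$ and the ideal is countably
additive. To reach $T_3$ in the same way one would need a slice for each real,
and $\cont$ nowhere dense sets can cover the space. So Conjecture 7D requires a
further idea.
\end{remark}

\end{document}
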